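\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\bits}{\{0,1\}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\title{Small pseudorandom functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of gates needed to compute a pseudorandom function. A random Boolean function on $n$ bits is $t$-secure if no oracle circuit of size $t$ can tell it from a uniformly random function with advantage greater than $1/t$. Fan, Li and Yang [\emph{STOC}, 2022] showed that security against polynomial-time adversaries needs $2n-O(1)$ gates, and that $2n+o(n)$ gates suffice if pseudorandom functions exist. In this paper, we determine how the number of gates depends on the security. Our main result is that an $n^k$-secure function needs $2n+n^{1-O(1/k)}$ gates. Assuming that subexponentially secure pseudorandom functions exist, we show that $2n+n^{1-\Omega(1/k)}$ gates suffice for all $k$ up to a small power of $n$. The leading coefficient therefore moves from $2$ to $3$ at security $n^{\Theta(\log n)}$, and subexponential security costs $3n-o(n)$ gates. We also prove both bounds, with no assumption, for almost universal hash functions.
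\end{abstract}

\section{Introduction}

A \emph{circuit} is an acyclic network of gates, each of which applies an arbitrary binary Boolean operation to two (not necessarily distinct) variables or earlier gates. The \emph{size} of a function $f\colon\bits^n\to\bits^m$ is the least number of gates in a circuit computing it. Let $\Phi$ be a random function from $\bits^n$ to $\bits$, which we think of as being selected by a secret key, and let $\mathcal R_n$ be a uniformly random such function. We say that $\Phi$ is \emph{$t$-secure} if
\[
\bigl|\Pr[\mathcal A^{\Phi}=1]-\Pr[\mathcal A^{\mathcal R_n}=1]\bigr|\leq 1/t
\]
for every oracle circuit $\mathcal A$ with at most $t$ gates. The \emph{size} of a random function is the largest size of a function in its support, so the circuit is allowed to depend on the key. A \emph{pseudorandom function} is a sequence $(\Phi_n)$ of polynomial size which, for each fixed $k$, is $n^k$-secure once $n$ is large. It is \emph{subexponentially secure} if it is $2^{n^\alpha}$-secure for some $\alpha>0$ and all large $n$.

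Pseudorandom functions were introduced by \cite{ggm}, and both kinds can be built from one-way functions of the corresponding hardness \citep{ggm,hill}. They are a basic tool for encryption and authentication, and they are the source of the natural proofs barrier of \cite{rr}.

A pseudorandom function has to depend on all of its variables, so it needs at least $n-1$ gates. In the other direction, \cite{ikos} showed that $O(n)$ gates are enough. The leading coefficient was found by \cite{fly}, and the construction was later made more efficient by \cite{cly}.

\begin{theorem}[\cite{fly}]
\label{thm:fly}
Every pseudorandom function has size at least $2n-O(1)$. If pseudorandom functions exist, then there is one of size $2n+o(n)$.
\end{theorem}

These constructions of size $2n+o(n)$ achieve only quasi-polynomial security, however strong the starting assumption. Fan, Li and Yang also give a probabilistic construction with about $3n$ gates which does not have this limitation. This leaves open whether subexponential security can be reached with $2n+o(n)$ gates and, more generally, what each level of security costs. The second-order term in Theorem~\ref{thm:fly} was also unknown. Our aim in this paper is to answer these questions.

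Our main result is an unconditional lower bound.

\begin{theorem}
\label{thm:lower}
There is a constant $C$ such that, for all large $n$ and all $C\leq k\leq\sqrt n$, every $n^k$-secure function on $n$ bits has size greater than $2n+n^{1-C/k}$.
\end{theorem}

In particular, every pseudorandom function needs $2n+n^{1-o(1)}$ gates, and security $n^{\omega(\log n)}$ needs $3n-o(n)$ gates.

We also show that the bound is tight up to the constant in the exponent.

\begin{theorem}
\label{thm:upper}
Suppose that subexponentially secure pseudorandom functions exist. Then there are $c,\gamma>0$ such that, for all large $n$ and all $1\leq k\leq n^\gamma$, there is an $n^k$-secure function on $n$ bits of size at most $2n+n^{1-c/k}$.
\end{theorem}

The assumption cannot be weakened, since it follows from the conclusion. Under this assumption, the least size of an $n^k$-secure function is
\[
2n+n^{1-\Theta(1/k)}
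\]
throughout the range $C\leq k\leq n^\gamma$. This is $(2+o(1))n$ when $k=o(\log n)$, and it is $3n-\Theta(n\log n/k)$ when $k\geq\log n$. For example, security $2^{n^\delta}$ costs $3n-\Theta(n^{1-\delta}\log^2n)$ gates for every small enough $\delta>0$. The proof of Theorem~\ref{thm:upper} follows the scheme of \cite{fly}, and the new part is a code which interpolates between their two constructions. The code is found by a probabilistic argument, so our construction is non-uniform.

Lower bounds for pseudorandom functions are closely related to lower bounds for explicit functions. For the latter, a bound of $3n-o(n)$ goes back to \cite{blum}, and larger bounds are now known (see e.g.~\cite{liyang,msw}). However, to break a pseudorandom function one needs a weakness of small circuits which can be detected quickly, from queries alone. \cite{fly} call such a weakness a \emph{black-box natural property} (see also \cite{cwy}). We deduce Theorem~\ref{thm:lower} from the following test.

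\begin{theorem}
\label{thm:test}
There is a deterministic algorithm with the following properties for all large $n$ and all integers $1\leq k\leq\sqrt n$. Given an oracle for $f\colon\bits^n\to\bits$, it queries $f$ non-adaptively at points of Hamming weight $O(k)$ and runs in time $n^{O(k)}$. It accepts every $f$ of size at most $2n+n^{1-1/k}$, and it accepts a uniformly random $f$ with probability at most $2^{-n/3}$.
\end{theorem}

Thus, for each $\varepsilon>0$, circuits with $(3-\varepsilon)n$ gates can be told from random functions in time $n^{O_\varepsilon(\log n)}$. Under the assumption of Theorem~\ref{thm:upper}, no test running in time $2^{n^{o(1)}}$ can do the same for circuits with $3n$ gates.

The closest earlier lower bound is that of \cite{sergeev}, for circuits made of XOR gates. After transposition, it shows that a parity-check matrix with few rows, for a code of length $n$ and distance $k$, needs $2n+n^{1-O(1/k)}$ such gates. Like Sergeev, we turn the circuit into a graph and look for short cycles. The main difficulty here is that the gates are arbitrary and only one output bit can be seen.

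The upper bounds above all start by hashing the input. Following \cite{cw}, a random function $h\colon\bits^n\to\bits^m$ is \emph{$\delta$-universal} if $\Pr[h(x)=h(x')]\leq\delta$ for all $x\neq x'$. For these functions, both bounds are unconditional.

\begin{theorem}
\label{thm:hash}
There are constants $c,C>0$ such that the following holds for all large $n$. If $C\leq k\leq n^{0.04}$ and $2k\log n\leq m\leq n^{0.05}$, then the least size of an $n^{-k}$-universal function from $\bits^n$ to $\bits^m$ lies between $2n+n^{1-C/k}$ and $2n+n^{1-c/k}$.
\end{theorem}

We prove Theorem~\ref{thm:test} and deduce Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:upper} contains the construction for Theorem~\ref{thm:upper}, and Section~\ref{sec:hash} deals with hash functions (Theorem~\ref{thm:hash}). Some open problems are collected in Section~\ref{sec:open}. Throughout, $\log$ has base $2$, implied constants are absolute and $n$ is large. We absorb error terms using the inequality
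\begin{equation}
\label{eq:absorb}
n^{1-\delta/2}-n^{1-\delta}\geq\tfrac12\,\delta\, n^{1-\delta}\ln n\qquad(\delta>0).
\end{equation}

\section{Lower bound for pseudorandom functions}
\label{sec:lower}

We will find a small \emph{bottleneck} in the circuit: a set of $s$ variables which reach the output only through fewer than $s$ wires. A bottleneck forces the function to agree on certain pairs of points. This is not yet a test, because the rest of the circuit decides which pairs these are. We therefore use the bottleneck which is completed first. At that moment the circuit has not finished reading its input, and with a few more variables we can produce many agreeing pairs while everything that feeds the bottleneck from outside stays constant. These pairs have a short description, so we can search for them.

We begin with two facts about graphs. A \emph{system} is a finite indexed family $(e_x)_{x\in E}$ of sets of size at most two, called \emph{edges}. Edges may be repeated or empty. For $F\subseteq E$, write $V(F)=\bigcup_{x\in F}e_x$, and call $F$ \emph{overfull} if $|F|>|V(F)|$. The first fact is a form of the Moore bound (compare \cite{ahl}), which we prove by the usual ball-growing argument.

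\begin{lemma}
\label{lem:moore}
Let $\rho\geq1$ be an integer and let $\theta=n^{1/\rho}$. If $|V(E)|\leq n$ and there is no overfull set of size at most $4\rho+2$, then $|E|\leq\theta|V(E)|$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, and may assume that $E\neq\emptyset$. No edge is empty, as an empty edge is overfull on its own. Fix $v\in V(E)$, and let $B_j$ be the ball of radius $j$ about $v$ in the multigraph formed by the two-element edges.

For $j\leq\rho$, at most $|B_j|$ edges lie inside $B_j$. Otherwise two of them lie outside a breadth-first spanning tree of $B_j$, and together with the tree paths from their ends to $v$ they form an overfull set of size at most $4\rho+2$.

Since $|B_0|=1$ and $|B_\rho|\leq\theta^\rho$, there is some $j<\rho$ with $|B_{j+1}|\leq\theta|B_j|$. The edges which meet $B_j$ lie inside $B_{j+1}$, so there are at most $\theta|B_j|$ of them. Deleting these edges removes all of $B_j$ from $V(E)$, and we are done by induction.
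\end{proof}

The second fact says that, if small overfull sets cannot be built from two-element edges alone, then there are very many overfull sets.

\begin{lemma}
\label{lem:many}
Let $\rho$ and $\theta$ be as above, and suppose that $|E|=n$ and $|V(E)|\leq n/\theta^2$. If no overfull set of size at most $4\rho+2$ consists entirely of two-element edges, then there are at least $(1-1/\theta)n/3$ pairwise disjoint overfull subsets of $E$.
\end{lemma}

\begin{proof}
Let $G$ be the multigraph on $V(E)$ formed by the two-element edges, and let $t$ be the number of its components which are trees (including isolated vertices). Applying Lemma~\ref{lem:moore} to the other components shows that $G$ has at most $\theta|V(E)|-t\leq n/\theta-t$ edges. Hence, at least $(1-1/\theta)n+t$ edges of the system are empty or singletons.

Consider a component containing $j$ singleton edges. Any $2\floor{j/2}$ of them can be joined in pairs by edge-disjoint paths, possibly of length zero. Indeed, choose the pairing whose paths in a fixed spanning tree have least total length. If two of the paths shared an edge, then pairing their four ends differently would reduce the total. Each path forms an overfull set with its two singletons, so the component supplies $\floor{j/2}\geq(j-1)/3$ disjoint overfull sets.

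If the component is not a tree, then it supplies at least $j/3$. This follows from the previous bound $\floor{j/2}$ unless $j=1$, and in that case the whole component together with its singleton is overfull. Finally, each empty edge is overfull. Adding up these contributions gives the result.
\end{proof}

We now associate a system with a circuit that has $n$ variables, $g$ gates and $m$ outputs. We may assume that every gate has a path to an output. Attach to each output a new vertex, called a \emph{sink}. Whenever a variable or gate has $d\geq2$ outgoing wires, distribute its value through a binary tree of $d-1$ \emph{forks}, each of which copies one incoming wire to two outgoing wires. Before the forks are added there are $2g+m$ wires. So if $n_0$ of the variables are unused, the number of forks is
\[
(2g+m)-g-(n-n_0)=g-n+m+n_0.
\]

Call the forks and sinks \emph{junctions}. Each gate now has exactly one outgoing wire, so a wire leaving a variable or a fork can be followed through gates to a unique first junction. Record this as an arc of a directed multigraph $H$ on the variables and junctions. Then $H$ is acyclic, variables have out-degree at most one, and forks have out-degree two. The value of a junction $v$ is given by a formula whose leaves correspond to the arcs of $H$ entering $v$. Fix a topological order of the junctions.

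For each fork which receives an arc from a variable, choose one such variable to be its \emph{owner}. A variable owns at most one fork. Let $y\geq n_0$ be the number of variables which are not owners, and let $U$ be the set of junctions with no owner (including the sinks). Then
\begin{equation}
\label{eq:unowned}
|U|=(g-n+2m+n_0)-(n-y)\leq g-2n+2m+2y.
\end{equation}
If the variable $x$ is an owner, let $N(x)$ be the set of out-neighbours in $H$ of its fork. Otherwise, let $N(x)$ be the set of out-neighbours of $x$ itself. Our system is indexed by the variables, and its edges are
\[
e_x=N(x)\cap U.
\]
Note that if $x$ is not an owner, then $e_x$ is empty or consists of a single sink.

For a set $F$ of variables, let $I(F)$ be the set of forks owned by members of $F$, and put
\[
T(F)=\Bigl(\bigcup_{x\in F}N(x)\Bigr)\setminus I(F),\qquad
S(F)=F\cup\{\text{owners of junctions in }T(F)\}.
\]
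The next lemma shows that an overfull set gives a bottleneck.

\begin{lemma}
\label{lem:bottleneck}
The sets $I=I(F)$, $T=T(F)$ and $S=S(F)$ have the following properties.
\begin{enumerate}
\item[(a)] Every arc of $H$ which starts in $S\cup I$ ends in $I\cup T$.
\item[(b)] $T\cap U=V(F)$ and $|S|=|F|+|T\setminus U|\leq3|F|$. In particular, $|S|-|T|=|F|-|V(F)|$.
\item[(c)] If two assignments agree outside $S$ and give the same values to the junctions in $T$, then they give the same value to every junction outside $I$, and hence to every output.
\end{enumerate}
\end{lemma}

\begin{proof}
The arc leaving an owner in $F$ ends in $I$, and the arc leaving a variable in $S\setminus F$ ends in $T$. Every other arc starting in $S\cup I$ ends in $N(x)$ for some $x\in F$. This gives (a). For (b), note that $I\cap U=\emptyset$, that $|T|\leq2|F|$, and that the junctions in $T\setminus U$ have distinct owners, none of which is in $F$. Part (c) follows by induction along the order of the junctions, since by (a) a junction outside $I\cup T$ receives no arc from $S\cup I$.
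\end{proof}

We can now describe the property that we test. Let $A$ be a sufficiently large absolute constant. Call a function $\phi\colon\bits^s\to\bits$ \emph{$k$-compressible} if there is a map $D\colon\bits^s\to\bits^{s+1}$ of size at most $Ak$ which takes at most $2^s-k^2$ values and satisfies
\[
D(u)=D(u')\ \Longrightarrow\ \phi(u)=\phi(u').
\]

\begin{proposition}
\label{prop:compress}
Let $10\leq k\leq\sqrt n$ be an integer, and let $f\colon\bits^n\to\bits$ have size at most $2n+n^{1-1/k}$. Then there is a set $S$ of at most $Ak$ variables such that, however the other variables are fixed, the resulting function on $\bits^S$ is $k$-compressible.
\end{proposition}

\begin{proof}
Apply the construction above, with $m=1$, to a smallest circuit for $f$. Let $r=\ceil{2\log k}+1$. We first find a bottleneck and a larger set of variables which, at the time the bottleneck is completed, has lost at least $r$ bits.

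\begin{claim}
\label{claim:early}
There are sets of variables $F_1\subseteq F$ with $|F|=O(k)$, and an initial segment $J$ of the junctions, such that $F_1$ is overfull, $N(x)\subseteq J$ for every $x\in F_1$, and $|F|\geq|V(F)\cap J|+r$.
\end{claim}

\begin{proof}
If $y>r$, let $F_1=F$ consist of $r+1$ variables which are not owners, and let $J$ contain every junction. Then $|V(F)|\leq1$ and we are done.

Suppose now that $y\leq r$, and set $\rho=4k$ and $\theta=n^{1/\rho}$. By \eqref{eq:unowned} and \eqref{eq:absorb},
\[
|U|\leq n^{1-1/k}+2r+2\leq n^{1-1/(2k)}=n/\theta^2.
\]
The system has $n>\theta|U|$ edges, so by Lemma~\ref{lem:moore} it has an overfull set of size at most $4\rho+2$. Let $J$ be the shortest initial segment for which some such set $F_1$ satisfies $N(x)\subseteq J$ for all $x\in F_1$. Passing to a subset, we may assume that no proper subset of $F_1$ is overfull.

Let $J^-$ be $J$ without its last element (or the empty set if $J$ is empty), and consider the truncated system with edges $e'_x=e_x\cap J^-$. If $|e'_x|=2$, then $e'_x=e_x=N(x)\subseteq J^-$. By the choice of $J$, the truncated system therefore satisfies the hypotheses of Lemma~\ref{lem:many}, and it has at least $q=(1-1/\theta)n/3$ disjoint overfull sets. We have
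\[
\frac nq=3+\frac3{\theta-1}\leq3+\frac{12k}{\ln n}.
\]
Since $r+1=O(\min\{k,\log n\})$, it follows that $(r+1)n/q=O(k)$. In particular $q\geq r+1$, and the union $F_2$ of the $r+1$ smallest of these overfull sets has size $O(k)$.

For a set $X$ of variables, write $\sigma(X)=|X|-|V(X)\cap J|$. We have $|F_2|\geq|V(F_2)\cap J^-|+r+1$, so $\sigma(F_2)\geq r$. As $V(F_1)\subseteq J$, the minimality of $F_1$ gives $\sigma(F_1\cap F_2)\leq\sigma(F_1)$. Since $V(F_1\cap F_2)\subseteq V(F_1)\cap V(F_2)$, we obtain
\[
\sigma(F_1\cup F_2)\geq\sigma(F_1)+\sigma(F_2)-\sigma(F_1\cap F_2)\geq r.
\]
Taking $F=F_1\cup F_2$ proves Claim~\ref{claim:early}.
\end{proof}

Write $S,I,T$ for the sets associated with $F$, and $S_1,I_1,T_1$ for those associated with $F_1$. Directly from the definitions,
\[
I_1\subseteq I,\qquad T_1\subseteq(I\cup T)\cap J,\qquad S_1\subseteq S.
\]
Let $s=|S|=O(k)$. By Lemma~\ref{lem:bottleneck}(b) and the claim,
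\begin{equation}
\label{eq:losses}
|T_1|\leq|S_1|-1\qquad\text{and}\qquad|T\cap J|\leq|T\setminus U|+|V(F)\cap J|\leq s-r.
\end{equation}

Fix the variables outside $S$ arbitrarily. Let $\phi$ be the resulting function on $\bits^S$, and let $v(u)$ be the value of the junction $v$ at $u\in\bits^S$. We define two equivalence relations on $\bits^S$.
\begin{itemize}
\item $u\sim u'$ if $u$ and $u'$ agree outside $S_1$, and $v(u)=v(u')$ for all $v\in T_1$.
\item $u\approx u'$ if $v(u)=v(u')$ for all $v\in T\cap J$.
\end{itemize}
Since $T$ is disjoint from $I_1$, Lemma~\ref{lem:bottleneck}(c) applied to $F_1$ shows that $u\sim u'$ implies both $\phi(u)=\phi(u')$ and $u\approx u'$. By \eqref{eq:losses}, the relation $\sim$ has at most $2^{s-1}$ classes and the relation $\approx$ has at most $2^{s-r}$. For a class $W$ of $\approx$, let $W/{\sim}$ be the set of classes of $\sim$ inside it. The quantities $|W|-|W/{\sim}|$ sum to at least $2^{s-1}$, so we can choose $W$ with
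\begin{equation}
\label{eq:W}
|W|-|W/{\sim}|\geq2^{r-1}\geq k^2.
\end{equation}

\begin{claim}
\label{claim:small}
There is a circuit with $O(k)$ gates which decides whether $u\in W$ and, when $u\in W$, computes $v(u)$ for every $v\in T_1$.
\end{claim}

\begin{proof}
Every junction $v\in J\setminus I$ takes a constant value $c_v$ on $W$. This holds by definition if $v\in T$. Otherwise it follows by induction, because by Lemma~\ref{lem:bottleneck}(a) the arcs into $v$ come from fixed variables and from earlier junctions outside $I$.

We define a function $\tilde v$ on $\bits^S$ for each $v\in(I\cup T)\cap J$ in order. Take the formula for $v$, and keep each leaf which comes from a variable in $S$. Replace a leaf which comes from a fork $w\in I$ by $\tilde w$, a leaf which comes from a fork $w\notin I$ by $c_w$, and a leaf which comes from a fixed variable by its value. This makes sense because $J$ is an initial segment.

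There are $O(k)$ of these formulas. Their non-constant leaves correspond to distinct arcs starting in $S\cup I$, so there are at most $|S|+2|I|=O(k)$ such leaves in total. A formula with $j$ non-constant leaves can be simplified to have at most $j+1$ gates. Hence, $O(k)$ gates suffice to compute all of the functions $\tilde v$.

If $u\in W$, then induction along $J$ gives $\tilde v(u)=v(u)$ for every $v\in(I\cup T)\cap J$. This includes every $v\in T_1$, and it also shows that
\begin{equation}
\label{eq:check}
\tilde v(u)=c_v\qquad\text{for all }v\in T\cap J.
\end{equation}
Conversely, suppose that $u$ satisfies \eqref{eq:check}. We show by induction along $J$ that $v(u)=\tilde v(u)$ whenever $v\in I\cup T$, and that $v(u)=c_v$ whenever $v\notin I$. If $v\in I\cup T$, then the formulas for $v(u)$ and $\tilde v(u)$ have the same values at their leaves. So $v(u)=\tilde v(u)$, and this equals $c_v$ if $v\in T$. If $v\notin I\cup T$, then no leaf of its formula comes from $S\cup I$. Every leaf therefore has the same value as it has on $W$, and $v(u)=c_v$. In particular $u\in W$.

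Thus \eqref{eq:check} characterises $W$, and it can be checked with $O(k)$ further gates. This proves Claim~\ref{claim:small}.
\end{proof}

Finally, define
\[
D(u)=\begin{cases}
(0,u) & \text{if }u\notin W,\\
\bigl(1,\ u|_{S\setminus S_1},\ (v(u))_{v\in T_1},\ 0,\dots,0\bigr) & \text{if }u\in W,
\end{cases}
\]
where the second string is padded to length $s+1$. By Claim~\ref{claim:small}, the map $D$ has size $O(k)$. Two distinct points $u,u'$ have the same image exactly when they lie in $W$ and $u\sim u'$, and then $\phi(u)=\phi(u')$. By \eqref{eq:W}, the map $D$ takes at most $2^s-k^2$ values. Hence, $\phi$ is $k$-compressible provided that $A$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Increasing $k$ only enlarges the class of functions that we have to accept, so we may assume that $k$ exceeds a large constant. For $s\leq Ak$, there are $2^{O(k\log k)}$ circuits with $s$ variables, $s+1$ outputs and at most $Ak$ gates. If a map $D$ on $\bits^s$ takes at most $2^s-k^2$ values, then a uniformly random function is constant on each fibre of $D$ with probability at most $2^{-k^2}$. A uniformly random function on $\bits^s$ is therefore $k$-compressible with probability at most $2^{O(k\log k)-k^2}\leq1/2$.

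The algorithm runs through the sets $S$ of at most $Ak$ variables. For each variable $x\notin S$, it reads the restriction of $f$ in which $x$ is set to $1$ and the other variables outside $S$ are set to $0$. It decides whether this restriction is $k$-compressible by trying every circuit. It accepts if there is some $S$ for which all $n-|S|$ restrictions are $k$-compressible.

The queries have weight at most $Ak+1$, and the running time is $n^{O(k)}2^{O(k\log k)}=n^{O(k)}$. By Proposition~\ref{prop:compress}, every function of size at most $2n+n^{1-1/k}$ is accepted. For a given $S$, there are at least $n/2$ restrictions and they live on disjoint subcubes. So a uniformly random function is accepted with probability at most $(n+1)^{Ak}2^{-n/2}\leq2^{-n/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There is a constant $C_0\geq1$ such that the test of Theorem~\ref{thm:test} with parameter $j$ can be carried out by an oracle circuit with at most $n^{C_0j}$ gates. Let $C=2C_0$ and $j=\floor{k/C_0}\geq k/C$. This circuit has at most $n^k$ gates, and it has advantage at least $1-2^{-n/3}$ against any random function of size at most $2n+n^{1-C/k}\leq2n+n^{1-1/j}$.
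\end{proof}

\section{Upper bound for pseudorandom functions}
\label{sec:upper}

We now construct functions which match the lower bound. As in \cite{fly}, we permute the variables at random, apply a sparse parity-check matrix built from a graph of large girth, and pass a short digest to a pseudorandom function on few bits. When $k$ is larger than $\log n$, the graph has almost as many vertices as edges and gives very little compression. We then need a second stage, which joins each vertex to two random members of a set of size $n^{1-\Omega(1)}$ and is analysed by a union bound over small sets. Random bipartite graphs of this kind are used for routing by \cite{gjrs}.

\begin{lemma}
\label{lem:code}
Let $3\leq w\leq n^{0.05}$ be an integer and let $L=\ceil{n^{0.85}}$. There is a linear map $M\colon\Ftwo^n\to\Ftwo^{2L}$ of size at most $2n+n^{1-1/(40w)}+O(n^{0.55})$ whose kernel contains no non-zero vector of weight at most $w$.
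\end{lemma}

\begin{proof}
We first build a small graph of girth greater than $w$, using the deletion method of \cite{erdos}. Let $p=\floor{n^{1/4}}$ and $\ell=\min\{w,\floor{(\log p)/4}\}$, so that $p^{1/\ell}\geq16$. The random graph on $p$ vertices with edge probability $p^{1/\ell-1}$ has $(p-1)p^{1/\ell}/2$ edges in expectation. Its expected number of cycles of length at most $\ell$ is at most $\sum_{i=3}^{\ell}p^{i/\ell}/(2i)\leq p$. Deleting an edge from each such cycle, we find a graph of girth greater than $\ell$ with $p$ vertices and $dp$ edges, where
\[
d\geq p^{1/\ell}/4\geq\max\{4,\,p^{1/(2\ell)}\}.
\]

Replace each edge by a path with $j=\ceil{w/\ell}$ edges. The new graph has girth greater than $w$. It has $b=jdp\leq wp^2\leq n^{0.55}$ edges and $a=p+(j-1)dp$ vertices, and we claim that
\[
\frac ab=1-\frac{1-1/d}{j}\leq n^{-1/(40w)}.
\]
If $j=1$, then $\ell=w$ and $a/b=1/d\leq p^{-1/(2w)}$, which is enough. If $j\geq2$, then $\ell\geq(\log n)/20$ and $j\leq2w/\ell$, so $a/b\leq1-3/(4j)\leq2^{-1/j}\leq n^{-1/(40w)}$.

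Take $\ceil{n/b}$ disjoint copies of this graph, delete edges until exactly $n$ remain, and then delete the isolated vertices. The resulting graph $G$ has girth greater than $w$, its components have at most $n^{0.55}$ vertices, and its number of vertices is
\[
\nu\leq n^{1-1/(40w)}+n^{0.55}.
\]
Identify the $n$ coordinates with the edges of $G$. Let $\partial\colon\Ftwo^n\to\Ftwo^{\nu}$ assign to each vertex the sum of the coordinates on its edges. This takes $2n-\nu$ gates.

Give each vertex a first and a second label in $\{1,\dots,L\}$, all chosen independently and uniformly. Define $B\colon\Ftwo^\nu\to\Ftwo^{2L}$ by letting coordinate $i$ be the sum over the vertices with first label $i$, and coordinate $L+i$ the sum over those with second label $i$. This takes at most $2\nu+1$ gates, so $M=B\partial$ has size at most $2n+\nu+1$.

It remains to choose the labels. A non-zero vector $x$ of weight at most $w$ is supported on a forest, so $\partial x\neq0$. Moreover, $\partial x$ has even weight on every component of $G$. Its support is therefore a union of $i$ disjoint pairs, where $1\leq i\leq w$ and each pair lies within a component. There are at most $n^{1.55}$ such pairs, and hence at most $n^{1.55i}$ possibilities for $\partial x$. For a given one of them, the first half of $B\partial x$ vanishes only if the $2i$ vertices can be split into pairs with equal first labels. This has probability at most $(2i/L)^i$, and the same holds independently for the second half. The probability that $Mx=0$ for some non-zero $x$ of weight at most $w$ is thus at most
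\[
\sum_{i=1}^{w}n^{1.55i}\Bigl(\frac{2w}{L}\Bigr)^{2i}\leq\sum_{i\geq1}\bigl(4n^{-0.05}\bigr)^i<1.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:hash}
Let $1\leq k\leq n^{0.04}$ and $2k\log n\leq m\leq n^{0.05}$. There is an $n^{-k}$-universal function from $\bits^n$ to $\bits^m$ of size at most $2n+n^{1-1/(1600k)}$.
\end{proposition}

\begin{proof}
Let $t=\ceil{4k}$ and $w=4t\leq20k$. Take $M$ from Lemma~\ref{lem:code}, and let $K$ be the kernel of the map $M'x=(Mx,x_1,\dots,x_w)$. Distinct vectors of $K$ are at distance more than $4t$, and each non-zero vector of $K$ has weight between $4t$ and $n-4t$.

Consider a vector in $K$ of weight $i>0$. The number of vectors of weight $i$ at distance exactly $2t$ from it is
\[
\binom it\binom{n-i}t\geq\Bigl(\frac n{2t}\Bigr)^t\geq n^{t/2}\geq n^{2k},
\]
and these sets of vectors are disjoint for distinct members of $K$. Hence, for each $i>0$, the proportion of vectors of weight $i$ which lie in $K$ is at most $n^{-2k}$.

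Let $\pi$ be a uniformly random permutation of the coordinates, let $Q$ be an independent uniformly random $m\times(2L+w)$ matrix over $\Ftwo$, and set $h(x)=QM'\pi(x)$. If $x\neq x'$, then $\pi(x+x')$ is uniformly distributed among the vectors of its weight, so
\[
\Pr[h(x)=h(x')]\leq n^{-2k}+2^{-m}\leq n^{-k}.
\]
The permutation needs no gates, and $Q$ needs $O(mL)=O(n^{0.9})$. The size of $h$ is therefore at most $2n+n^{1-1/(800k)}+O(n^{0.9})$, and the result follows from \eqref{eq:absorb}.
\end{proof}

The last step is the standard domain extension of \cite{levin}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By assumption, there are $0<\alpha\leq1$ and $\kappa\geq1$ such that, for all large $m$, some $2^{m^\alpha}$-secure function $\Psi$ on $m$ bits has size at most $m^\kappa$. Let $\beta=0.05/\kappa$, $m=\floor{n^\beta}$ and $\gamma=\alpha\beta/2$. For $1\leq k\leq n^\gamma$, we have
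\[
4k\leq n^{0.04},\qquad 8k\log n\leq m\leq n^{0.05},\qquad n^{k+2}\leq2^{m^\alpha}.
\]
Let $h$ be the $n^{-4k}$-universal function given by Proposition~\ref{prop:hash}, chosen independently of $\Psi$, and let $\Phi=\Psi\circ h$. By \eqref{eq:absorb}, the size of $\Phi$ is at most
\[
2n+n^{1-1/(6400k)}+n^{0.05}\leq2n+n^{1-1/(12800k)}.
\]

Let $\mathcal A$ be an oracle circuit with at most $n^k$ gates. For each fixed value of $h$, placing a circuit for $h$ in front of every oracle gate gives an oracle circuit with at most $n^{k+2}$ gates. So replacing $\Psi\circ h$ by $\mathcal R_m\circ h$ changes the probability that $\mathcal A$ accepts by at most $n^{-k-2}$.

The oracle $\mathcal R_n$ answers each new query with a fresh random bit, and the queries that $\mathcal A$ makes to it are independent of $h$. The oracle $\mathcal R_m\circ h$ can be coupled to give the same answers unless two distinct queries have the same image under $h$. This has probability at most $n^{2k}n^{-4k}/2$. The advantage of $\mathcal A$ is therefore at most $n^{-k-2}+n^{-2k}/2\leq n^{-k}$.
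\end{proof}

When $k$ is constant, the same proof works with an ordinary pseudorandom function in place of a subexponentially secure one.

\section{Hash functions}
\label{sec:hash}

We now turn to almost universal functions. The lower bound is easier in this setting, because a single collision is already a weakness and so one bottleneck is enough.

\begin{proof}[Proof of Theorem~\ref{thm:hash}]
The upper bound is Proposition~\ref{prop:hash}. For the lower bound, let $k\geq1000$ and $j=\floor{k/100}$. We show that every function $f\colon\bits^n\to\bits^m$ of size at most $2n+n^{1-1/j}$ takes the same value at two distinct points of weight at most $49j$.

Form the system associated with a smallest circuit for $f$, as in Section~\ref{sec:lower}. The edge of a variable which is not an owner is empty or consists of one of the $m$ sinks. So if $y>m$, there is an overfull set of size at most two. If $y\leq m$, then \eqref{eq:unowned} and \eqref{eq:absorb} give
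\[
|U|\leq n^{1-1/j}+4m\leq n^{1-1/(2j)},
\]
and we apply Lemma~\ref{lem:moore} with $\rho=4j$. In either case, there is an overfull set $F$ of size at most $16j+2$. By Lemma~\ref{lem:bottleneck}(b), we have $|T(F)|<|S(F)|\leq49j$. Hence, two distinct points supported on $S(F)$ give the same values to the junctions in $T(F)$. By Lemma~\ref{lem:bottleneck}(c), they have the same image under $f$.

There are fewer than $n^{100j}\leq n^k$ pairs of points of weight at most $49j$. So for any random function of size at most $2n+n^{1-1/j}$, one of these pairs collides with probability greater than $n^{-k}$. As $1/j\leq200/k$, the theorem follows with $C=1000$.
\end{proof}

The proof applies in particular to any fixed linear map with at most $n^{0.05}$ outputs whose kernel has minimum distance greater than $49j$. In this range, a bound of the form proved by \cite{sergeev} therefore holds for arbitrary binary gates, with a worse constant in the exponent.

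\section{Open problems}
\label{sec:open}

Our bounds determine the leading coefficient when $k$ is much smaller or much larger than $\log n$. When $k=a\log n$ for a constant $a$, they show only that the coefficient is bounded away from both $2$ and $3$. Since the two bounds rest on estimates for the girth of graphs, an exact answer may be difficult.

\begin{problem}
Is there a constant $\lambda$ such that the least size of an $n^k$-secure function is $2n+n^{1-(\lambda+o(1))/k}$ whenever $k\to\infty$ and $k=n^{o(1)}$? What is the answer for $n^{-k}$-universal functions?
\end{problem}

Apart from the choice of the fixed map $M$, the hash function in Proposition~\ref{prop:hash} can be sampled in polynomial time. Our proof of Lemma~\ref{lem:code} does not give an efficient way to check that a particular choice works, and a positive answer to the next problem would make the construction uniform.

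\begin{problem}
Can a map as in Lemma~\ref{lem:code}, possibly with different constants, be constructed deterministically in polynomial time when $w$ is a small power of $n$?
\end{problem}

Finally, it is natural to restrict the gates. If only AND and OR gates are allowed, with free negations, then Theorem~\ref{thm:lower} still applies. Replacing each XOR by three such gates in Theorem~\ref{thm:upper} gives subexponential security with at most $9n$ gates.

\begin{problem}
How many AND and OR gates are needed for a subexponentially secure pseudorandom function?
\end{problem}

\end{document}
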